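\documentclass[11pt]{article}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}

\begin{document}
\title{A Short Proof of the Hardy-Littlewood-Sobolev Inequality
on Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.\,
Chen and Sun determined all indices $0<p_i,q_i\le\infty$ for which the Riesz
potential maps $L^{\vec p}$ boundedly into $L^{\vec q}$.
We give a short proof of their theorem, endpoints included.
One factorization of the dyadic pieces of the kernel yields all the positive
cases, and one family of test functions yields all the endpoint restrictions.

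\textbf{Keywords}.\,\,
Riesz potentials; mixed norms; endpoint estimates; dyadic decomposition.

\section{Introduction and The Main Results}

For $0<\lambda<n$, convolution with $|x|^{-\lambda}$ is bounded from
$L^p(\bbR^n)$ to $L^q(\bbR^n)$ exactly when $1<p<q<\infty$ and
$\lambda=n/p'+n/q$. This is the classical theorem of Hardy, Littlewood and
Sobolev, see \cite[Chapter 5]{Stein1970}.
For mixed norms the answer is more delicate, because some of the indices
are allowed to coincide or to take the values $1$ and $\infty$.

Fix positive integers $n_1,\ldots,n_m$ and put $N_m=n_1+\ldots+n_m$.
Write $x=(x_1,\ldots,x_m)$ with $x_i\in\bbR^{n_i}$.
For $\vec p=(p_1,\ldots,p_m)\in(0,\infty]^m$, the space $L^{\vec p}$ is
defined by the quasi-norm
\[
  \|f\|_{\vec p}=\Big\|\cdots\|f\|_{L^{p_1}_{x_1}}\cdots\Big\|_{L^{p_m}_{x_m}},
\]
in which $x_1$ is integrated first. The operator under study is
\[
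  I_\lambda f(x)=\int_{\bbR^{N_m}}
  \frac{f(y)\,dy}{(\sum_{i=1}^m|x_i-y_i|)^{\lambda}},\qquad 0<\lambda<N_m .
\]

Benedek and Panzone \cite{Benedek1961} obtained its boundedness from
$L^{\vec p}$ to $L^{\vec q}$ for homogeneous indices with
$1<p_i<q_i<\infty$ for every $i$.
Adams and Bagby \cite{AdamsBagby1974} reached a number of endpoint cases
and found counterexamples in others.
The problem was settled by Chen and Sun \cite{ChenSun}.
Their proof develops real interpolation and Calder\'on-Zygmund theory for
mixed-norm spaces, and then treats the possible configurations of the indices
one by one. We know of no other proof of the full result.
Related estimates for kernels with larger singular sets were recently
given by Sawyer and Shuang \cite{SawyerShuang}.

The answer in \cite{ChenSun} is expressed by sets $\Gamma_{\lambda,m}$
of pairs $(\vec p,\vec q)$. All their members satisfy
\begin{equation}\label{eq:basic}
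  1\le p_i\le q_i\le\infty\quad(1\le i\le m),\qquad
  \lambda=\sum_{i=1}^m n_i\Big(\frac1{p_i'}+\frac1{q_i}\Big).
\end{equation}
Such a pair lies in $\Gamma_{\lambda,1}$ when $m=1$ and $1<p_1<q_1<\infty$.
For $m\ge2$, it lies in $\Gamma_{\lambda,m}$ when one of five alternatives occurs:
\begin{enumerate}
\item[(T1)] $1<p_m<q_m<\infty$;
\item[(T2)] $p_m=1$, $q_m<\infty$, and some $i_1<m$ has $1<p_{i_1}<q_{i_1}$,
  with $p_i\in\{1,q_i\}$ for $i_1<i<m$ and $p_i\le q_m$ for $i_1\le i\le m$;
\item[(T3)] $p_m>1$, $q_m=\infty$, and some $i_2<m$ has $p_{i_2}<q_{i_2}<\infty$,
  with $q_i\in\{p_i,\infty\}$ for $i_2<i<m$ and $p_m\le q_i$ for $i_2\le i\le m$;
\item[(T4)] $(p_m,q_m)=(1,\infty)$, and removing $p_m,q_m$ leaves a member of
  $\Gamma_{\lambda,m-1}$;
\item[(T5)] $1<p_m=q_m<\infty$, and removing $p_m,q_m$ leaves a member of
  $\Gamma_{\lambda-n_m,m-1}$.
\end{enumerate}

We work with a description that is free of recursion.
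With $\max\emptyset=0$, let
\[
  a=\max\{i:\,1<p_i<q_i\},\qquad
  b=\max\{i:\,p_i<q_i<\infty\},\qquad k=\max\{a,b\},
\]
and consider the conditions
\begin{enumerate}
\item[(C1)] $a\ge1$ and $b\ge1$;
\item[(C2)] $p_u\le q_v$ whenever $a\le u\le k$ and $b\le v\le k$;
\item[(C3)] for each $i>k$, either $(p_i,q_i)=(1,\infty)$ or $1<p_i=q_i<\infty$.
\end{enumerate}
The equivalence of (i) and (ii) below is the main theorem of \cite{ChenSun}.

\begin{Theorem}\label{thm:main}
For $0<\lambda<N_m$ and $\vec p,\vec q\in(0,\infty]^m$,
the following are equivalent.
\begin{enumerate}
\item[\upshape(i)] $I_\lambda$ maps $L^{\vec p}$ boundedly into $L^{\vec q}$.
\item[\upshape(ii)] $(\vec p,\vec q)\in\Gamma_{\lambda,m}$.
\item[\upshape(iii)] Conditions \eqref{eq:basic} and {\upshape(C1)--(C3)} hold.
\end{enumerate}
\end{Theorem}

The bilinear inequality follows. Its second alternative describes the set
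called $\Omega_m$ in \cite{ChenSun}. The first is the trivial case of a
constant kernel, which is not listed there.

\begin{Theorem}\label{thm:HLS}
Let $\vec p,\vec q\in(0,\infty]^m$ and
$\lambda=\sum_{i=1}^m n_i(2-1/p_i-1/q_i)$. The estimate
\begin{equation}\label{eq:HLS}
  \bigg|\int_{\bbR^{2N_m}}\frac{f(y)g(x)\,dy\,dx}
  {(\sum_{i=1}^m|x_i-y_i|)^{\lambda}}\bigg|
  \lesssim\|f\|_{\vec p}\,\|g\|_{\vec q}
\end{equation}
holds on $L^{\vec p}\times L^{\vec q}$ if and only if either all $p_i,q_i$
equal $1$, or all $p_i,q_i\ge1$ and $(\vec p,\vec q\,')\in\Gamma_{\lambda,m}$.
\end{Theorem}

The idea of the proof is to write the kernel as a sum of product kernels,
one for each scale $2^j$, and to split each of them into a half acting on $f$
and a half acting on the dual function $g$.
The variable $x_a$ makes the first halves $\ell^r$-summable in $j$, and the
variable $x_b$ makes the second halves $\ell^{r'}$-summable.
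Condition (C2) says that one $r$ serves for both.
The variables beyond $x_k$ only contribute averages or can be integrated out.
This replaces the interpolation spaces, the reiteration theorem and the
singular integrals of \cite{ChenSun}.
From the literature we take only the scalar Marcinkiewicz theorem, the scalar
weighted maximal inequality \eqref{eq:FS}, and the duality formula
\eqref{eq:dual}.

Several of the ideas have a history.
Passing through an intermediate norm of Besov type is the pattern of the
embeddings of Jawerth \cite{Jawerth1977} and Franke \cite{Franke1986}.
For Sobolev embeddings with mixed norms, proved one variable at a time, see
Johnsen and Sickel \cite{JohnsenSickel2007}.
Interpolating in the variable $x_a$ and then applying Minkowski's inequality
is also how case (T2) is handled in \cite{ChenSun}.
Our test functions play the role of the logarithmic examples in that paper.

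Section 2 contains the maximal inequality that we need, with its proof.
Section 3 deals with the dyadic kernels, and Section 4 proves the two theorems.

\textbf{Notations}.
We put $1/p'=1-1/p$, take conjugates of vectors componentwise, and write
$\langle f,g\rangle=\int fg$.
The constants in $\lesssim$ and $\approx$ depend only on the dimensions and
the indices. As all kernels are positive, functions are taken to be
non-negative and measurable. For $1\le q_i\le\infty$ we have
\cite[\S2]{Benedek1961}
\begin{equation}\label{eq:dual}
  \|h\|_{\vec q}=\sup\{\langle h,g\rangle:\,g\ge0,\ \|g\|_{\vec q\,'}\le1\}.
\end{equation}
In any dimension, $B_j=\{z:\,|z|\le2^j\}$.
A ball of radius $\rho\le R$ centered in $\{|y|\le R\}$ meets that set in at
least a ball of radius $\rho/2$. Thus, in $\bbR^n$,
\begin{equation}\label{eq:balls}
  |\{y:\,|y|\le R,\ |x-y|\le\rho\}|\gtrsim\rho^n
  \qquad\text{for } |x|\le R,\ 0<\rho\le R .
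\end{equation}

\section{The Fefferman-Stein Inequality}

On $\bbR^n$, let $Mh=\sup_{j\in\bbZ}2^{-jn}\chi_{B_j}*h$, which is pointwise
comparable to the Hardy-Littlewood maximal function.
For $1<\sigma<\infty$ and $h,w\ge0$, it satisfies
\begin{equation}\label{eq:FS}
  \int_{\bbR^n}(Mh)^\sigma w\lesssim\int_{\bbR^n}h^\sigma Mw ,
\end{equation}
see \cite{FeffermanStein1971} or \cite[Theorem 2.16]{Duoandikoetxea2001}.

The next result goes back to Bagby \cite{Bagby1975}.
We prove it by the induction in \cite[Section 2]{ChenSun}, with H\"older's
inequality in place of the interpolation theorem used there.

\begin{Proposition}\label{prop:max}
Let $\vec u\in(1,\infty)^l$, and let each of $z_1,\ldots,z_l$ range over a
Euclidean space or over $\bbZ$. If $M$ acts in one Euclidean variable $z_i$,
then $\|Mf\|_{\vec u}\lesssim\|f\|_{\vec u}$.
\end{Proposition}

\begin{proof}
By fixing the variables after $z_i$, we may assume that $i=l$.
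For $l=1$, take $w=1$ in \eqref{eq:FS}.
Let $l\ge2$ and assume the result for $l-1$ variables.

Suppose that $\|f\|_{\vec u}<\infty$. Choose $1<\sigma<\min_\nu u_\nu$ and put
\[
  \theta=\sigma/u_1,\qquad \vec v=(u_2,\ldots,u_l),\qquad
  F=\|f\|_{L^{u_1}_{z_1}},\qquad h=F\cdot(f/F)^{1/\theta},
\]
with $h=0$ where $F\in\{0,\infty\}$.
Then $f=h^\theta F^{1-\theta}$ and $\|h\|_{L^\sigma_{z_1}}=F$ almost everywhere.
H\"older's inequality gives $Mf\le(Mh)^\theta(MF)^{1-\theta}$, and hence
\[
  \|Mf\|_{\vec u}\le\|H\|_{\vec v}^{\theta}\,\|MF\|_{\vec v}^{1-\theta},
  \qquad\text{where } H=\|Mh\|_{L^\sigma_{z_1}} .
\]
By the inductive hypothesis, $\|MF\|_{\vec v}\lesssim\|F\|_{\vec v}$.
For $w=w(z_2,\ldots,z_l)\ge0$, inequality \eqref{eq:FS} in the variable $z_l$
and the inductive hypothesis for $(\vec v/\sigma)'$ give
\[
  \langle H^\sigma,w\rangle\lesssim\langle F^\sigma,Mw\rangle
  \lesssim\|F\|_{\vec v}^{\sigma}\,\|w\|_{(\vec v/\sigma)'} .
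\]
So $\|H\|_{\vec v}\lesssim\|F\|_{\vec v}$ by duality.
Since $\|F\|_{\vec v}=\|f\|_{\vec u}$, the result follows.
\end{proof}

\section{Dyadic Kernels on Mixed-Norm Lebesgue Spaces}

For $1\le p\le q\le\infty$ and $j\in\bbZ$, define on $\bbR^n$
\[
  \kappa_j^{p,q}=2^{-jn(1/p'+1/q)}\chi_{B_j}.
\]
Young's inequality shows that, uniformly in $j$,
\begin{equation}\label{eq:young}
  \|\kappa_j^{p,q}*h\|_q\lesssim\|h\|_p .
\end{equation}
For vectors of indices, let
$K_j^{\vec p,\vec q}(x)=\prod_i\kappa_j^{p_i,q_i}(x_i)$.

If $p\le s\le q$, then \eqref{eq:balls} gives
$\kappa_j^{p,q}\lesssim\kappa_j^{s,q}*\kappa_j^{p,s}$.
Moreover, $\kappa_j^{s,q}$ is even and equals $\kappa_j^{q',s'}$.
Therefore, whenever $p_i\le s_i\le q_i$ for all $i$,
\begin{equation}\label{eq:factor}
  \langle K_j^{\vec p,\vec q}*f,g\rangle
  \lesssim\langle K_j^{\vec p,\vec s}*f,\,K_j^{\vec q\,',\vec s\,'}*g\rangle
  \le\|K_j^{\vec p,\vec s}*f\|_{\vec s}\;
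     \|K_j^{\vec q\,',\vec s\,'}*g\|_{\vec s\,'} .
\end{equation}

To sum over $j$ we need an improvement of \eqref{eq:young}.
It is a version of an inequality of Hardy and Littlewood for integral means
\cite{HardyLittlewood1932}, and the method of proof is Flett's \cite{Flett1970}.

\begin{Lemma}\label{Lm:one}
If $1<p<s<\infty$, then
$\sum_{j\in\bbZ}\|\kappa_j^{p,s}*h\|_s^p\lesssim\|h\|_p^p$.
\end{Lemma}

\begin{proof}
Give $\bbZ$ the measure $\mu(\{j\})=2^{jn}$ and consider the sublinear operator
\[
  Sh(j)=2^{-jn(1+1/s)}\|\chi_{B_j}*h\|_s .
\]
For every $1\le t\le s$, by \eqref{eq:young},
\[
  Sh(j)=2^{-jn/t}\|\kappa_j^{t,s}*h\|_s\lesssim2^{-jn/t}\|h\|_t .
\]
Since $\mu\{j:\,2^{jn}<R\}\le2R$, we get
$\mu\{Sh>\tau\}\lesssim(\|h\|_t/\tau)^t$ for all $\tau>0$.
By the Marcinkiewicz theorem \cite[Theorem 1.3.2]{Grafakos2014}, a sublinear
operator of weak types $(1,1)$ and $(s,s)$ is of strong type $(p,p)$.
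Thus $\sum_j2^{jn}Sh(j)^p\lesssim\|h\|_p^p$, which is the assertion.
\end{proof}

For mixed norms, it is enough that Lemma~\ref{Lm:one} applies in one variable.

\begin{Lemma}\label{Lm:mixed}
Let $1\le p_i\le s_i\le\infty$ for $1\le i\le k$.
Suppose that $1<p_c<s_c<\infty$ for some $c$, and that
$p_i\le r<\infty$ for $c\le i\le k$. Then
\[
  \Big(\sum_{j\in\bbZ}\|K_j^{\vec p,\vec s}*f\|_{\vec s}^r\Big)^{1/r}
  \lesssim\|f\|_{\vec p}.
\]
\end{Lemma}

\begin{proof}
For a function $h$ of $(y_i,\ldots,y_k)$, put
\[
  U_{i,j}h(y_{i+1},\ldots,y_k)
  =\|\kappa_j^{p_i,s_i}*h(\cdot,y_{i+1},\ldots,y_k)\|_{s_i}.
\]
By Minkowski's integral inequality, the $L^{s_1}$ norm of
$K_j^{\vec p,\vec s}*f$ in $x_1$ is at most the convolution of $U_{1,j}f$ with
the remaining $k-1$ factors of the kernel. Repeating this, we obtain
\[
  \|K_j^{\vec p,\vec s}*f\|_{\vec s}\le U_{k,j}\cdots U_{1,j}f .
\]
Each $U_{i,j}$ preserves order, and
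$U_{i,j}h\lesssim\|h\|_{L^{p_i}_{y_i}}$ by \eqref{eq:young}.
Use this bound for all $i\ne c$. It gives
\[
  \|K_j^{\vec p,\vec s}*f\|_{\vec s}
  \lesssim\|U_{c,j}F\|_{(p_{c+1},\ldots,p_k)},
\]
where $F(y_c,\ldots,y_k)$ is the $L^{(p_1,\ldots,p_{c-1})}$ norm of $f$ in the
first $c-1$ variables.
Now take the $\ell^r$ norm in $j$. As $r\ge p_{c+1},\ldots,p_k$, Minkowski's
inequality lets us move it inside the norm on the right.
As $r\ge p_c$, Lemma~\ref{Lm:one} yields
\[
  \|U_{c,j}F\|_{\ell^r_j}\le\|U_{c,j}F\|_{\ell^{p_c}_j}
  \lesssim\|F\|_{L^{p_c}_{y_c}}.
\]
The $L^{(p_{c+1},\ldots,p_k)}$ norm of the last function is $\|f\|_{\vec p}$.
\end{proof}

\section{Proof of The Main Results}

Suppose that \eqref{eq:basic} holds with $\lambda>0$. Then
\[
  \sum_{j\in\bbZ}K_j^{\vec p,\vec q}(x)
  =\sum_{2^j\ge\max_i|x_i|}2^{-j\lambda}
  \approx\Big(\sum_{i=1}^m|x_i|\Big)^{-\lambda}.
\]
By \eqref{eq:dual}, statement (i) of Theorem~\ref{thm:main} is then
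equivalent to
\begin{equation}\label{eq:form}
  \Lambda(f,g):=\sum_{j\in\bbZ}\langle K_j^{\vec p,\vec q}*f,g\rangle
  \lesssim\|f\|_{\vec p}\,\|g\|_{\vec q\,'},\qquad f,g\ge0 .
\end{equation}

The first lemma shows that (ii) and (iii) are equivalent.

\begin{Lemma}\label{Lm:Gamma}
A pair satisfying \eqref{eq:basic} lies in $\Gamma_{\lambda,m}$ if and only if
{\upshape(C1)--(C3)} hold.
\end{Lemma}

\begin{proof}
For $m=1$, both statements mean that $1<p_1<q_1<\infty$.
Let $m\ge2$ and argue by induction.

If $(p_m,q_m)=(1,\infty)$ or $1<p_m=q_m<\infty$, then only (T4), respectively
(T5), can apply. Removing $p_m,q_m$ affects neither $a,b$ nor (C1)--(C3), and
\eqref{eq:basic} remains true with $\lambda$, respectively $\lambda-n_m$.
So the inductive hypothesis applies.

For any other $(p_m,q_m)$, both (T4) and (T5) fail, and (C3) means that $k=m$.
Hence (C1)--(C3) hold in exactly three situations:
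\begin{itemize}
\item $a=b=m$;
\item $1\le a<b=m$, and $p_i\le q_m$ for $a\le i\le m$;
\item $1\le b<a=m$, and $p_m\le q_i$ for $b\le i\le m$.
\end{itemize}
The first is (T1). The second is (T2): indeed, $a<b=m$ means
$1=p_m<q_m<\infty$, the index $i_1$ in (T2) can only be $a$, and (T2) forces
$q_m\ge p_{i_1}>1$.
In the same way the third is (T3), where $i_2=b$ and $p_m\le q_{i_2}<\infty$.
\end{proof}

The second lemma is the source of all the endpoint restrictions.
To include the possibility that $a$ or $b$ is zero, we set
\[
  p_0=\infty,\qquad q_0=1 .
\]
With this convention, we always have $p_a>1$ and $q_b<\infty$.

\begin{Lemma}\label{Lm:test}
Assume \eqref{eq:basic} and \eqref{eq:form}.
Let $a\le u\le m$ and $b\le v\le m$. Suppose that
\begin{equation}\label{eq:uv}
  p_v=1\ \text{ if } v>u,\qquad q_u=\infty\ \text{ if } u>v .
\end{equation}
Then $p_u\le q_v$.
\end{Lemma}

\begin{proof}
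Let $Z$ be the set of $i\in\{1,\ldots,m\}\setminus\{u,v\}$ with $p_i=q_i$.
By \eqref{eq:uv} and the definitions of $a$ and $b$, every $i\notin Z$ satisfies
\begin{equation}\label{eq:frozen}
  p_i=1\ \text{ if } i>u,\qquad q_i=\infty\ \text{ if } i>v .
\end{equation}
Fix an integer $J\ge1$ and put $E_j=B_{j-1}\setminus B_{j-2}$.
For $1\le j\le J$, define subsets of $\bbR^{n_i}$ by
\[
  P_{i,j}=\begin{cases}
     B_J, & i\in Z,\\
     E_j, & i\notin Z,\ i\le u,\\
     E_1, & i\notin Z,\ i>u,
  \end{cases}
  \qquad
  Q_{i,j}=\begin{cases}
     B_J, & i\in Z,\\
     E_j, & i\notin Z,\ i\le v,\\
     E_1, & i\notin Z,\ i>v,
  \end{cases}
\]
and let
\[
  f_j(y)=\prod_{i=1}^m\frac{\chi_{P_{i,j}}(y_i)}{|P_{i,j}|^{1/p_i}},\qquad
  g_j(x)=\prod_{i=1}^m\frac{\chi_{Q_{i,j}}(x_i)}{|Q_{i,j}|^{1/q_i'}},\qquad
  f=\max_j f_j,\quad g=\max_j g_j .
\]
If $u\ge1$, the $f_j$ have disjoint supports in $y_u$, and their factors with
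$i>u$ do not depend on $j$. If $u=0$, all the $f_j$ coincide.
In both cases $\|f\|_{\vec p}=J^{1/p_u}$.
Likewise, $\|g\|_{\vec q\,'}=J^{1/q_v'}$.

The number $\langle K_j^{\vec p,\vec q}*f_j,g_j\rangle$ is a product of $m$
integrals. For $i\in Z$, the $i$-th one is the mean over $B_J$ of
$2^{-jn_i}\chi_{B_j}*\chi_{B_J}$, which is $\gtrsim1$ by \eqref{eq:balls}.
For $i\notin Z$, both $P_{i,j}$ and $Q_{i,j}$ lie in $B_{j-1}$, so the $i$-th
integral equals
\[
  \big(2^{-jn_i}|P_{i,j}|\big)^{1/p_i'}\big(2^{-jn_i}|Q_{i,j}|\big)^{1/q_i}.
\]
This is $\approx1$, because $|E_j|\approx2^{jn_i}$ and, by \eqref{eq:frozen},
the exponent is zero wherever $E_1$ was chosen instead of $E_j$. Consequently,
\[
  J\lesssim\sum_{j=1}^J\langle K_j^{\vec p,\vec q}*f_j,g_j\rangle
  \le\Lambda(f,g)\lesssim J^{1/p_u+1/q_v'} .
\]
Letting $J\to\infty$ gives $1/p_u\ge1/q_v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: The Necessity}

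We show that (i) implies (iii).

(S1)\, \emph{Condition \eqref{eq:basic}.}
Let $R=R(t_1,\ldots,t_m)=\prod_i\{|y_i|\le t_i\}$.
By \eqref{eq:balls}, we have
$I_\lambda\chi_R\gtrsim(\min_it_i)^{N_m-\lambda}$ on $R$. So (i) implies
\[
  (\min_it_i)^{N_m-\lambda}\prod_{i=1}^m t_i^{n_i/q_i}
  \lesssim\prod_{i=1}^m t_i^{n_i/p_i}.
\]
Taking all $t_i$ equal and letting them tend to $0$ and to $\infty$, we get the
formula for $\lambda$.
Now let $t_i=t$ for one $i$, and let the other radii be $1$.
As $t\to\infty$, we get $p_i\le q_i$.
For $t\le1$, we have $I_\lambda\chi_R\gtrsim t^{n_i}$ on $R(1,\ldots,1)$.
Thus $t^{n_i}\lesssim t^{n_i/p_i}$, and $t\to0$ gives $p_i\ge1$.

This proves \eqref{eq:basic}. Hence \eqref{eq:form} holds and
Lemma~\ref{Lm:test} is available.

(S2)\, \emph{Conditions {\upshape(C1)} and {\upshape(C2)}.}
Let $a\le u\le k$ and $b\le v\le k$.
If $v>u$, then $a<k$, so $v=b>a$. This means that $p_v<q_v$ and $p_v=1$.
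Symmetrically, $u>v$ implies $u=a>b$ and $q_u=\infty$.
So \eqref{eq:uv} holds, and Lemma~\ref{Lm:test} gives (C2).
In particular, $1<p_a\le q_b<\infty$.
Since $p_0=\infty$ and $q_0=1$, neither $a$ nor $b$ is zero.

(S3)\, \emph{Condition {\upshape(C3)}.}
Let $i>k$. By the definition of $k$, either $(p_i,q_i)=(1,\infty)$ or $p_i=q_i$.
If $p_i=q_i=1$, then Lemma~\ref{Lm:test} with $(u,v)=(a,i)$ gives $p_a\le1$.
If $p_i=q_i=\infty$, then the same lemma with $(u,v)=(i,b)$ gives $q_b=\infty$.
Both are impossible.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:main}: The Sufficiency}

We assume (iii) and prove \eqref{eq:form}.

Suppose first that $(p_i,q_i)=(1,\infty)$ for some $i>k$.
Then $\kappa_j^{p_i,q_i}\le1$, so $\Lambda(f,g)$ is at most the corresponding
form in the other $m-1$ variables, evaluated at $\int f\,dy_i$ and $\int g\,dx_i$.
Since $p_i=q_i'=1$, Minkowski's inequality bounds the mixed norms of these two
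functions by $\|f\|_{\vec p}$ and $\|g\|_{\vec q\,'}$.
So the $i$-th variable can be removed, as in \cite{ChenSun}.
By (C3), we may therefore assume that $1<p_i=q_i<\infty$ for all $i>k$.

Write points as $(x,z)$, where $x$ comprises the first $k$ variables and
$z=(z_{k+1},\ldots,z_m)$. Put
\[
  \vec P=(p_1,\ldots,p_k),\qquad \vec Q=(q_1,\ldots,q_k),\qquad
  \vec t=(p_{k+1},\ldots,p_m).
\]
Then $K_j^{\vec p,\vec q}(x,z)=K_j^{\vec P,\vec Q}(x)A_j(z)$, where
$A_j(z)=\prod_{i>k}2^{-jn_i}\chi_{B_j}(z_i)$.
If $k=m$, the variable $z$ is simply absent from what follows.

Define $\vec s=(s_1,\ldots,s_k)$ and $r$ by
\[
  \frac1{s_i}=\frac12\Big(\frac1{p_i}+\frac1{q_i}\Big),\qquad
  r=\max_{a\le i\le k}p_i .
\]
By (C1) and (C2), we have $1<p_a\le r\le q_b<\infty$, and
\begin{align*}
  &1<p_a<s_a<\infty, && p_i\le r\quad(a\le i\le k),\\
  &1<q_b'<s_b'<\infty, && q_i'\le r'\quad(b\le i\le k).
\end{align*}
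These are the hypotheses of Lemma~\ref{Lm:mixed} for $(\vec P,\vec s,r)$ with
$c=a$, and for $(\vec Q\,',\vec s\,',r')$ with $c=b$. Set
\[
  F(j,z)=\|K_j^{\vec P,\vec s}*f(\cdot,z)\|_{\vec s},\qquad
  G(j,z)=\|K_j^{\vec Q\,',\vec s\,'}*g(\cdot,z)\|_{\vec s\,'} .
\]
Applying the lemma for each $z$ and then taking norms in $z$, we find
\[
  \|F\|_{(r,\vec t\,)}\lesssim\|f\|_{\vec p},\qquad
  \|G\|_{(r',\vec t\,')}\lesssim\|g\|_{\vec q\,'},
\]
where $j\in\bbZ$ is the innermost variable.
Let $M_i$ denote $M$ acting in $z_i$.
Using in turn \eqref{eq:factor}, the definition of $M$, H\"older's inequality
and Proposition~\ref{prop:max}, we conclude that
\begin{align*}
  \Lambda(f,g)
  &\lesssim\sum_{j\in\bbZ}\iint A_j(z-w)F(j,w)G(j,z)\,dw\,dz\\
  &\le\sum_{j\in\bbZ}\int(M_{k+1}\cdots M_mF)(j,z)\,G(j,z)\,dz\\
  &\le\|M_{k+1}\cdots M_mF\|_{(r,\vec t\,)}\,\|G\|_{(r',\vec t\,')}
  \lesssim\|f\|_{\vec p}\,\|g\|_{\vec q\,'} .
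\end{align*}
This is \eqref{eq:form}, and Theorem~\ref{thm:main} is proved.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:HLS}}

Assume \eqref{eq:HLS}. Let $f=\chi_R$, where $R$ is as in (S1) with
$t_i=t\le1$ and the other radii equal to $1$.
Let $g$ be the indicator of a fixed ball at positive distance from
$R(1,\ldots,1)$. The kernel is $\approx1$ on the support of $f(y)g(x)$, so
$t^{n_i}\lesssim t^{n_i/p_i}$ and $p_i\ge1$. By symmetry, $q_i\ge1$.
It follows that $\lambda\ge0$, with equality only if all the indices are $1$.
Also $\lambda<N_m$, since otherwise the integral diverges when $f=g$ is the
indicator of a ball.
If $\lambda>0$, then \eqref{eq:dual} and Theorem~\ref{thm:main} give
$(\vec p,\vec q\,')\in\Gamma_{\lambda,m}$.

Conversely, \eqref{eq:HLS} is trivial when all the indices are $1$.
If $(\vec p,\vec q\,')\in\Gamma_{\lambda,m}$, then $0<\lambda<N_m$ by
\eqref{eq:basic} and (C1). Now \eqref{eq:HLS} follows from
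Theorem~\ref{thm:main} and H\"older's inequality.\hfill$\Box$

\end{document}
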